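\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\title{\Large\bfseries Strong Approximate Spectral Synthesis in Hardy and Weighted Bergman Spaces of the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{14cm}\small
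\noindent\textbf{Abstract}\quad
Let $A^2_\alpha(\B_d)$ be the weighted Bergman space of the unit ball of $\C^d$, $d\ge2$, where $\alpha=-1$ stands for the Hardy space. We prove that if $d+\alpha>2$, then \emph{every} invariant subspace is a strong limit of subspaces defined by finitely many zeros. This covers the Bergman space for $d\ge3$ and the Hardy space for $d\ge4$. The corresponding statement is false in every standard weighted Bergman space of the disc. The threshold $2$ cannot be lowered: for $d=2$ the statement holds if and only if $\alpha>0$. The only space of the scale left undecided is $H^2(\B_3)$. We also solve Nikol'skii's weak approximation problem for all of these spaces and for the Hardy space of the polydisc.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):}
Primary 47A15, 32A36; Secondary 32A35, 46E22, 47A13.

\noindent\textbf{Keywords.}\quad
Approximate spectral synthesis, invariant subspace, unit ball, weighted Bergman space, residue theorem.
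\end{minipage}
\end{center}

\section{Introduction}

In several complex variables there is no description of invariant subspaces comparable to Beurling's theorem. This paper shows that on the ball they can nevertheless be recovered, as a rule, from finite sets of points.

Let $\B_d$ be the unit ball of $\C^d$, let $\Sp$ be its boundary, and let $\sigma$ be normalized surface measure. For $\alpha>-1$ let $\mu_\alpha$ be the probability measure proportional to $(1-|z|^2)^\alpha\,dV$, and put $\mu_{-1}=\sigma$. The closure $H=A^2_\alpha(\B_d)$ of $\C[z]$ in $L^2(\mu_\alpha)$ has reproducing kernel
\[
K(z,w)=K_w(z)=(1-\ip zw)^{-(d+\alpha+1)} .
\]
In particular $A^2_{-1}(\B_d)=H^2(\B_d)$. A closed subspace $M\subset H$ is \emph{invariant} if $z_iM\subset M$ for all $i$. We write $P_M$ for the orthogonal projection onto $M$, and $[f]$ for the invariant subspace generated by $f$. A finite set $Z\subset\B_d$ gives the invariant subspace
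\[
I_Z=\{f\in H:f|_Z=0\},\qquad I_Z^\perp=\operatorname{span}\{K_w:w\in Z\},
\]
whose complement is spanned by joint eigenvectors of the adjoint shifts. We abbreviate $P_{I_Z}$ to $P_Z$.

In general $M^\perp$ need not contain any eigenvectors or root vectors. For spaces on the disc $\D$, Nikol'skii \cite{Nik} therefore asked whether $M^\perp$ is at least a limit of finite-dimensional subspaces invariant under the adjoint shift. Put $\liminf_kE_k=\{x:\dist(x,E_k)\to0\}$. As in Shimorin \cite{Sh00}, we distinguish two forms of the question. We say that $M$ admits \emph{weak approximate spectral synthesis} if there are invariant subspaces $M_k$ of finite codimension with
\[
M^\perp=\liminf_kM_k^\perp .
\]
It admits \emph{strong approximate spectral synthesis} if in addition $M=\liminf_kM_k$. The two conditions together mean that $P_{M_k}\to P_M$ in the strong operator topology.

For $H^2(\D)$ the approximation is classical \cite{DSS}. Shimorin proved the weak form for the Bergman space of the disc \cite{Sh00} and for $A^2_\alpha(\D)$ with $-1<\alpha\le1$ \cite{Sh03}. Lin, Lu and Zu \cite{LLZ} recently proved it for all radial weights. The strong form meets an obstruction. A strong limit of subspaces of finite codimension has index $\dim(M\ominus zM)\le1$, whereas every $A^2_\alpha(\D)$ with $\alpha>-1$ has invariant subspaces of arbitrary index \cite{ABFP,HRS}. Shimorin \cite{Sh00} showed that in the unweighted Bergman space this is the only obstruction. In the Dirichlet space, where all nonzero invariant subspaces have index one, the strong form was recently proved by Chen, Fang and Guo \cite{CFG}.

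All of these results concern one variable. In several variables the subspaces of finite codimension have been understood since the work of Ahern and Clark \cite{AC}, but we know of no earlier approximation theorem for arbitrary invariant subspaces. One might expect the strong form to fail. Indeed, restriction to a coordinate disc maps $H$ onto $A^2_{d+\alpha-1}(\D)$, so invariant subspaces of every index pull back to $H$. Our main result shows that the obstruction disappears.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\alpha\ge-1$ and $d+\alpha>2$. For every invariant subspace $M$ of $A^2_\alpha(\B_d)$ there are finite sets $Z_k\subset\{1-1/k<|z|<1\}$ such that $P_{Z_k}\to P_M$ strongly.
\end{theorem}

No assumption is made on the generators of $M$ or on its zero set. The theorem applies to all Bergman spaces $A^2_\alpha(\B_d)$, $\alpha>-1$, when $d\ge3$, and to $H^2(\B_d)$ when $d\ge4$. The condition on $d+\alpha$ marks a real change of behaviour.

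\begin{theorem}\label{thm:sharp}
If $-1\le\alpha\le0$, then $A^2_\alpha(\B_2)$ has an invariant subspace that does not admit strong approximate spectral synthesis.
\end{theorem}

Thus the subspaces of finite codimension are strongly dense among the invariant subspaces of $A^2_\alpha(\B_2)$ exactly when $\alpha>0$. The two theorems decide this density question for all $d\ge2$ and $\alpha\ge-1$, except for the single space $H^2(\B_3)$, which we leave open. The weak form holds without exception.

\begin{theorem}\label{thm:weak}
Let $d\ge2$, and let $H$ be $A^2_\alpha(\B_d)$, $\alpha\ge-1$, or the Hardy space $H^2(\D^d)$.
\begin{enumerate}[\rm(a)]
\item For every $f\in H$ there are finite sets $Z_k$ with $P_{Z_k}\to P_{[f]}$ strongly.
\item For every invariant subspace $M$ there are finite sets $Z_k$ with $M^\perp=\liminf_kI_{Z_k}^\perp$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} can be read as a description of all invariant subspaces.

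\begin{corollary}\label{cor:kernel}
Under the hypotheses of Theorem~\ref{thm:main}, a closed subspace of $A^2_\alpha(\B_d)$ is invariant if and only if its reproducing kernel is the pointwise limit of a sequence of functions
\begin{equation}\label{eq:det}
\frac{1}{\det[K(a_i,a_j)]}\det\begin{bmatrix}K(z,w)&K(z,a_j)\\K(a_i,w)&K(a_i,a_j)\end{bmatrix},
\end{equation}
each formed from finitely many distinct points $a_i\in\B_d$.
\end{corollary}

Our starting point is the device of \cite{LLZ}, where a normalized monomial of very high degree is added to a polynomial in order to create a ring of zeros near the boundary. A weighted version of it, on finitely many complex lines, yields Theorem~\ref{thm:weak}. As in Scott Brown's method \cite{Brown}, errors are measured by the norm of the functional $p\mapsto\ip{pf}{g}$.

Theorem~\ref{thm:main} requires more, because arbitrarily many functions must acquire \emph{common} zeros. We place the rings on about $n$ lines, given by the zeros of one of Donaldson's uniformly transverse sections \cite{Don} on a projective curve. The residue theorem gives a linear relation, of Cayley--Bacharach type, among the first-order jets of polynomials along these lines. We use it to make an ideal almost orthogonal to a prescribed $g\in M^\perp$. Serre duality shows that the ideal still comes close to prescribed elements of $M$. The squared cost of this step is $n^{2-d-\alpha}$, up to logarithms. For Theorem~\ref{thm:sharp} we use Calder\'on--Zygmund theory to pass to the limit in a determinant identity along most complex lines.

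Section~\ref{sec:prelim} contains three lemmas on restriction to complex lines. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main}, Theorem~\ref{thm:weak} in Section~\ref{sec:weak}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$ and $\kappa=d+\alpha$. Then
\[
K(z,w)=\sum_{l\ge0}c_l\ip zw^l,\qquad c_l=\binom{l+\kappa}{l}\sim\frac{l^\kappa}{\Gamma(\kappa+1)},
\]
and $c_l$ increases with $l$. Integrals over the unit circle $\T$, and the norm $\norm\cdot_2$, refer to normalized arc length in the variable $\lambda$. Unless stated otherwise, polynomials are holomorphic. Being dense in $H$, they are dense in each closed subspace of finite codimension. For $f,g\in H$ put
\[
\norm{f\otimes g}=\sup\{|\ip{pf}{g}|:p\in\C[z],\ \max\nolimits_\Sp|p|\le1\}\le\norm f\,\norm g .
\]
This quantity is continuous in $(f,g)$. It vanishes if $f\in M$ and $g\perp M$ for an invariant subspace $M$.

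\begin{lemma}\label{lem:rep}
Let $f_1,\dots,f_m,g$ be polynomials with $\sum_i\norm{f_i\otimes g}<\delta$. There are $G,E_1,\dots,E_m,U\in\C[z,\bar z]$ such that $U>\max_i|E_i|$ on $\Sp$, $\int U\,d\sigma<\delta$, and
\[
\ip pg=\int_\Sp pG\,d\sigma,\qquad \ip{pf_i}{g}=\int_\Sp pE_i\,d\sigma\qquad(p\in\C[z]).
\]
\end{lemma}

\begin{proof}
The inner products of $H$ and $H^2(\B_d)$ are proportional in each homogeneous degree, which gives $G$. By the Hahn--Banach theorem, $p\mapsto\ip{pf_i}{g}$ is represented by a measure $\varpi_i$ on $\Sp$ of total variation $\norm{f_i\otimes g}$. Thus $\varpi_i-f_iG\sigma$ annihilates $\C[z]$, and so do its rotations.

Let $\chi\ge0$ be a function of integral one on the unitary group that is a polynomial in the matrix entries and their conjugates. The rotations of the convolution $\chi*\varpi_i$ span a finite-dimensional space, so it has a density in $\C[z,\bar z]$. Put
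\[
E_i=\chi*\varpi_i+f_iG-\chi*(f_iG).
\]
Then $E_i$ represents the required functional. If $\chi$ is sufficiently concentrated near the identity, then $\sum_i\int|E_i|\,d\sigma<\delta$. The Stone--Weierstrass theorem now gives $U$.
\end{proof}

\begin{lemma}\label{lem:quad}
For each $D$ there is $\eta>0$ with the following property. If $\zeta_1,\dots,\zeta_\nu\in\Sp$ and $\bigcup_j\T\zeta_j$ is $\eta$-dense in $\Sp$, then there are $\pi_j\ge0$ with sum $1$ such that
\begin{equation}\label{eq:quad}
\int_\Sp pQ\,d\sigma=\sum_j\pi_j\int_\T(pQ)(\lambda\zeta_j)
\end{equation}
for all $p\in\C[z]$ and all $Q\in\C[z,\bar z]$ of degree at most $D$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of real $\T$-invariant functions on $\Sp$ that have mean zero and are polynomials in $z,\bar z$ of degree at most $2D$. By compactness, there is $\eta>0$ such that every nonzero element of $\mathcal V$ is negative on some closed ball of radius $\eta$ in $\Sp$. Then no element of $\mathcal V$ is positive at all $\zeta_j$. By the separation theorem, a convex combination of the evaluations at the $\zeta_j$ vanishes on $\mathcal V$. This proves \eqref{eq:quad}, because the $\T$-average of $pQ$ has degree at most $2D$.
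\end{proof}

Given $\zeta_j\in\Sp$ and unit vectors $\xi_j\perp\zeta_j$, define
\[
R_jF(\lambda)=F(\lambda\zeta_j),\qquad R_j'F(\lambda)=\lambda\,(\partial_{\xi_j}F)(\lambda\zeta_j).
\]
Both maps send homogeneous polynomials of degree $l$ to multiples of $\lambda^l$.

\begin{lemma}\label{lem:int}
Suppose that $|\ip{\zeta_j}{\zeta_k}|\le\vartheta<1$ for $1\le j<k\le\nu$, and that $\nu l\vartheta^{l-2}\le1/4$ for all $l\ge l_0$, where $l_0\ge2$. Let $N\ge l_0$.
\begin{enumerate}[\rm(a)]
\item If $a_j,b_j\in\lambda^NH^2(\D)$, there is $h\in H$, vanishing to order at least $N$ at $0$, with $R_jh=a_j$, $R'_jh=b_j$ and
\[
\norm h^2\le\frac2{c_N}\sum_j\bigl(\norm{a_j}_2^2+N^{-1}\norm{b_j}_2^2\bigr).
\]
\item If $a_j,b_j$ are trigonometric polynomials with spectrum in $[-N,-l_0]$, then for $F\in\C[z]$
\[
\Bigl|\sum_j\int_\T(a_jR_jF+b_jR_j'F)\Bigr|^2\le2c_N\norm F^2\sum_j\bigl(\norm{a_j}_2^2+N\norm{b_j}_2^2\bigr).
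\]
\end{enumerate}
\end{lemma}

\begin{proof}
On homogeneous polynomials of degree $l\ge l_0$, the functionals $c_l^{-1/2}F(\zeta_j)$ and $(lc_l)^{-1/2}\partial_{\xi_j}F(\zeta_j)$ are represented by the orthonormal pair
\[
\sqrt{c_l}\,\ip z{\zeta_j}^l,\qquad\sqrt{lc_l}\,\ip z{\xi_j}\ip z{\zeta_j}^{l-1}.
\]
Vectors from different pairs have inner product of modulus at most $l\vartheta^{l-2}$. Hence the Gram matrix of these $2\nu$ vectors lies between $\frac12I$ and $2I$. Both assertions follow by summing over $l$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $n$ is a large integer. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on everything fixed before $n$.

\subsection{A Residue Relation on a Projective Curve}

Let $X\subset\mathbb P^{d-1}$ be a smooth complete intersection curve; if $d=2$, then $X=\mathbb P^1$. By Bertini's theorem, $X$ may be chosen through any prescribed finite set. We regard sections of $\cO(l)$ over $X$ as $l$-homogeneous functions on the cone over $X$. Their moduli are computed at unit vectors, and $\norm\cdot_X$ is the corresponding supremum norm. We use the following standard facts \cite[Exercise II.8.4]{Hart}. The curve $X$ is connected. Every holomorphic section of $\cO(l)$ is the restriction of a homogeneous polynomial, and is zero if $l<0$. For some integer $a$ there is a nowhere vanishing holomorphic $1$-form $\Omega$ on $X$ with values in $\cO(-a)$.

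For every unit vector $\zeta$ over $X$, a neighbourhood of $[\zeta]$ in $X$ has a holomorphic parametrization
\begin{equation}\label{eq:chart}
\zeta(t)=\zeta+t\xi+O(t^2),\qquad\ip{\zeta(t)}{\zeta}=1,\qquad|\xi|=1,
\end{equation}
on a disc of fixed radius and with uniform bounds. Note that $\xi\perp\zeta$ and $|\zeta(t)|^2=1+|t|^2+O(|t|^3)$.

The next lemma is a weak form of the asymptotic Ohsawa--Takegoshi theorem \cite{Fin}. We include a direct proof.

\begin{lemma}\label{lem:ext}
For large $l$, every holomorphic section $B$ of $\cO(l)$ over $X$ extends to a homogeneous polynomial whose squared norm in $H$ is at most $Cl^{1-\kappa}\norm B_X^2$.
\end{lemma}

\begin{proof}
Let $A$ be Fubini--Study area, normalized to have density $1+O(|t|)$ in the charts \eqref{eq:chart}. Using unit representatives $w$, define the homogeneous polynomial
\[
T_lB(z)=\frac l\pi\int_XB(w)\ip zw^l\,dA([w]).
\]
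Evaluate it at a unit vector $\zeta$ over $X$. Outside the disc $|t|\le l^{-2/5}$ we have $|\ip\zeta w|^l\le\exp(-cl^{1/5})$. Inside it, the integrand is
\[
B(\zeta(t))\,|\zeta(t)|^{-2l}=B(\zeta(t))\,e^{-l|t|^2}\bigl(1+O(l^{-1/5})\bigr),
\]
and $|B(\zeta(t))|\le C\norm B_Xe^{l|t|^2/2}$. The mean value property gives $\norm{T_lB-B}_X\le Cl^{-1/5}\norm B_X$. So for large $l$ there is a holomorphic section $B_*$ with $T_lB_*=B$ on $X$ and $\norm{B_*}_X\le2\norm B_X$. By the reproducing property,
\[
\norm{T_lB_*}^2=\frac l{\pi c_l}\int_XB\,\overline{B_*}\,dA\le Cl^{1-\kappa}\norm B_X^2.\qedhere
\]
\end{proof}

We also need the K\"ahler case of Donaldson's transversality theorem \cite{Don}; see also \cite[Theorem 5]{SD} and, for curves, \cite[Theorem 3.1.1]{HX}. Applied to the positive bundle $\cO(1)$ over $X$, it gives the following.

\begin{lemma}[Donaldson]\label{lem:don}
There is $c>0$ such that, for all large $n$, some holomorphic section $v$ of $\cO(n)$ over $X$ satisfies $\norm v_X\le1$ and $|\nabla v|\ge c\sqrt n$ at each of its zeros.
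\end{lemma}

\begin{proposition}\label{prop:lines}
Fix $D$. For all large $n$ there are integers $\nu\asymp n$ and $n'=2n+O(1)$, orthonormal pairs $\zeta_j,\xi_j$, and numbers $\pi_j,w_j,w_j'$ $(1\le j\le\nu)$ with
\begin{equation}\label{eq:sizes}
|\ip{\zeta_j}{\zeta_k}|\le1-\frac cn\ \ (j\ne k),\qquad0\le\pi_j\le\frac Cn,\qquad|w_j|\asymp\frac1n,\qquad|w'_j|\le\frac C{\sqrt n},
\end{equation}
such that \eqref{eq:quad} holds and the maps $\cL_j=w_jR_j'+w_j'R_j$ have the following properties.
\begin{enumerate}[\rm(a)]
\item $\sum_j\int_\T\lambda^{-n'}\cL_jF=0$ for every polynomial $F$.
\item Suppose that $\Psi\in\C[z,\bar z]$ has degree at most $D$ and $\int p\Psi\,d\sigma=0$ for all $p\in\C[z]$. Then there is a polynomial $B$, vanishing to order at least $n$ at $0$, with
\[
R_jB=0,\qquad\cL_jB(\lambda)=\pi_j\lambda^{n'}\Psi(\lambda\zeta_j)\ \ (\lambda\in\T),\qquad\norm B^2\le Cn^{1-\kappa}\max_\Sp|\Psi|^2 .
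\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:quad}. Choose $X$ through a sufficiently dense finite subset of $\mathbb P^{d-1}$. Then $X$ contains finitely many disjoint open discs such that any choice of one point from each gives an $\eta$-dense union of circles in $\Sp$. Let $v$ be as in Lemma~\ref{lem:don}. Its zeros $x_j=[\zeta_j]$ are simple, and their number is $\nu=n\deg X$. Let $\zeta_j(t)$ and $\xi_j$ be given by \eqref{eq:chart}.

For $|t|\le2n^{-1/2}$ we have $|v(\zeta_j(t))|\le|\zeta_j(t)|^n\le C$. By Cauchy's estimates,
\begin{equation}\label{eq:v}
v(\zeta_j(t))=\beta_jt+O(n|t|^2)\quad(|t|\le n^{-1/2}),\qquad|\beta_j|\asymp\sqrt n .
\end{equation}
Hence the zeros are $cn^{-1/2}$-separated, which is the first estimate in \eqref{eq:sizes}. Moreover, they are surrounded by disjoint discs of radius $\asymp n^{-1/2}$ on which $|v|\asymp\sqrt n\,|t|$. Since $\log|v|$ is superharmonic off the zeros, $c\le|v|\le1$ outside these discs. Thus $\log|v|$ is bounded in $L^1(X)$. By the Poincar\'e--Lelong formula, $n^{-1}\sum_j\delta_{x_j}$ tends weakly to a positive multiple of area.

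Each of the fixed discs therefore contains at least $cn$ zeros. So there are at least $cn$ disjoint sets of zeros to which Lemma~\ref{lem:quad} applies. Averaging their quadrature formulas gives \eqref{eq:quad} with $\pi_j\le C/n$.

Put $n'=2n+a$. In the chart at $x_j$ write
\[
\Omega=(\omega_j+O(t))\,dt,\qquad\frac\Omega{v^2}=\Bigl(\frac{w_j}{t^2}+\frac{w_j'}t+\cdots\Bigr)dt .
\]
Here $|\omega_j|\asymp1$ and $w_j=\omega_j/\beta_j^2$, and the rest of \eqref{eq:sizes} follows from \eqref{eq:v}. If $F$ is homogeneous of degree $n'$, then $F\Omega/v^2$ is a meromorphic $1$-form on $X$. Its residue at $x_j$ is $w_j\partial_{\xi_j}F(\zeta_j)+w_j'F(\zeta_j)$. The residue theorem gives (a).

For (b), we may split $\Psi$ into its Fourier components under the circle action. So assume that $|\Psi|\le1$ on $\Sp$ and $\Psi(\lambda z)=\lambda^{-l}\Psi(z)$ for $\lambda\in\T$, where $|l|\le D$. Put $\psi_j=\pi_j\Psi(\zeta_j)$. By \eqref{eq:quad}, $\sum_j\psi_jp(\zeta_j)=0$ for every holomorphic section $p$ of $\cO(l)$. By Serre duality, this is the condition for the existence of a meromorphic section $\Theta$ of $\cO(a-l)$, holomorphic off the points $x_j$, whose principal part at $x_j$ is $\psi_j/(\omega_jt)$.

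Choose the solution orthogonal to the holomorphic sections. It is obtained by applying the Green operator of $\bar\partial$ on the fixed bundle $\cO(a-l)$ to point masses of size $O(1/n)$ at the $x_j$. The kernel of this operator is $O(1/\dist(x,y))$. Using the separation of the zeros, we get
\[
|\Theta(x)|\le\frac Cn\sum_j\frac1{\dist(x,x_j)}\le C+\frac C{n\min_j\dist(x,x_j)} .
\]
Together with \eqref{eq:v}, this shows that the holomorphic section $v^2\Theta$ of $\cO(n'-l)$ satisfies $\norm{v^2\Theta}_X\le C$. Let $B$ be its extension from Lemma~\ref{lem:ext}. The Taylor series of $B(\zeta_j(t))$ begins with $\psi_jt/w_j$. Hence $R_jB=0$ and $\cL_jB=\psi_j\lambda^{n'-l}$, as required.
\end{proof}

\subsection{Construction of the Zero Sets}

\begin{proposition}\label{prop:step}
Assume that $\kappa>2$. Let $Z_0\subset\B_d$ be finite, let $f_1,\dots,f_m\in I_{Z_0}$ and $g\in H$ satisfy $\sum_i\norm{f_i\otimes g}<\delta$, and let $r<1$. There is a finite set $Z\supset Z_0$, with $Z\setminus Z_0\subset\{r<|z|<1\}$, such that
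\begin{equation}\label{eq:step}
\dist(f_i,I_Z)\le3\sqrt\delta\quad(1\le i\le m),\qquad\norm{P_Zg}\le3\sqrt\delta .
\end{equation}
\end{proposition}

\begin{proof}
By density, it suffices to treat polynomials $f_i\in I_{Z_0}$ and $g$, provided that we obtain the bounds $2\sqrt\delta+o(1)$ as $n\to\infty$. Take $G,E_i,U$ from Lemma~\ref{lem:rep}. Let $D$ bound the degrees of $G$, $f_iG$, $E_i$ and $U$, and apply Proposition~\ref{prop:lines}. Put
\[
N=\lceil n\log^2n\rceil .
\]
By \eqref{eq:sizes}, Lemma~\ref{lem:int} applies with $l_0=\lfloor N/2\rfloor$ for large $n$.

\medskip\noindent\emph{Step 1: a subspace of finite codimension.}
On $\T$ consider the trigonometric polynomials
\begin{equation}\label{eq:W}
G_j=\pi_jG(\lambda\zeta_j),\qquad E_{ij}=\pi_jE_i(\lambda\zeta_j),\qquad W_j=\pi_jU(\lambda\zeta_j)+\delta/\nu .
\end{equation}
We regard $\lambda^{n'}G_j$ and $\lambda^{n'}E_{ij}$ as polynomials in $\lambda$. We have
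\[
|G_j|\le C/n,\qquad|E_{ij}|\le W_j\asymp1/n,\qquad\sum_j\int_\T W_j<2\delta .
\]
By the Fej\'er--Riesz theorem there are polynomials $\rho_j$ of degree at most $D$, with no zeros in $\overline\D$, such that
\begin{equation}\label{eq:rho}
n^2|w_j\rho_j|^2=W_j\quad\text{on }\T .
\end{equation}
Choose $\varepsilon\in[n^{1-\kappa/2},2n^{1-\kappa/2}]$ that is not a critical value of any $\lambda^N/\rho_j$, and set
\[
\tau_j=\frac{\lambda^N}{\varepsilon\rho_j},\qquad\gamma=\frac{\varepsilon\sqrt{Nc_N}}n .
\]
Then
\begin{equation}\label{eq:tau}
|\tau_j|\asymp n^{(\kappa-1)/2}\quad\text{on }\T .
\end{equation}
The zeros of $1-\tau_j$ in $\overline\D$ are simple and lie in $\D\setminus\{0\}$.

Let $\cJ$ be the set of $F\in H$ for which all the functions
\begin{equation}\label{eq:J}
q_j=\frac{R_jF}{1-\tau_j},\qquad s_j=\frac{\cL_jF-\gamma\lambda^{n'}G_jq_j}{1-\tau_j}
\end{equation}
are holomorphic in $\D$. Equivalently, at every point $z$ of the finite set
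\[
\Lambda=\{\lambda\zeta_j:\ \lambda\in\D,\ \tau_j(\lambda)=1,\ 1\le j\le\nu\}
\]
we require $F(z)=0$ and $\partial_{u(z)}F(z)=0$, where
\[
u(\lambda\zeta_j)=w_j\lambda\,\xi_j+\frac{\gamma\lambda^{n'}G_j(\lambda)}{\tau_j'(\lambda)}\,\zeta_j\ne0 .
\]
Thus $\cJ$ is an invariant subspace of finite codimension.

\medskip\noindent\emph{Step 2: each $f_i$ is close to $\cJ$.}
The function $\Psi=f_iG-E_i$ satisfies the hypothesis of Proposition~\ref{prop:lines}(b). We obtain a polynomial $B_i$ with $R_jB_i=0$ and $\cL_jB_i=\lambda^{n'}(G_jR_jf_i-E_{ij})$. Moreover,
\begin{equation}\label{eq:cost}
\norm{\gamma B_i}^2\le C\varepsilon^2(N/n)^{\kappa+1}\le Cn^{2-\kappa}(\log n)^{2\kappa+2}\longrightarrow0 .
\end{equation}
This is where we need $\kappa>2$. By Lemma~\ref{lem:int}(a), choose $h_i$ with
\[
R_jh_i=-\tau_jR_jf_i,\qquad R_j'h_i=-\tau_jR_j'f_i+\gamma\lambda^{n'}\tau_jE_{ij}/w_j .
\]
For $\tilde f_i=f_i+\gamma B_i+h_i$, direct substitution in \eqref{eq:J} gives
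\[
q_j=R_jf_i,\qquad s_j=\cL_jf_i-\gamma\lambda^{n'}E_{ij}.
\]
Hence $\tilde f_i\in\cJ$.

To estimate $h_i$, interpolate the two kinds of terms separately. By \eqref{eq:tau}, the terms containing $f_i$ give a function of squared norm at most $C\nu n^{\kappa-1}/c_N\le C(n/N)^\kappa\to0$. By \eqref{eq:rho}, the terms containing $E_{ij}$ give a function of squared norm at most
\[
\frac{2\gamma^2}{Nc_N\varepsilon^2}\sum_j\int_\T\frac{|E_{ij}|^2}{|w_j\rho_j|^2}=2\sum_j\int_\T\frac{|E_{ij}|^2}{W_j}\le4\delta .
\]
Therefore $\norm{\tilde f_i-f_i}\le2\sqrt\delta+o(1)$.

\medskip\noindent\emph{Step 3: $g$ is almost orthogonal to $\cJ$.}
Let $F\in\cJ$ be a polynomial with $\norm F\le1$. The functions \eqref{eq:J} are holomorphic near $\overline\D$, and
\[
s_j\equiv\cL_jF-\gamma\lambda^{n'}G_jR_jF\pmod{\lambda^N}.
\]
Take the coefficient of $\lambda^{n'}$, noting that $n'<N$, and sum over $j$. Proposition~\ref{prop:lines}(a) and \eqref{eq:quad} give
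\[
\sum_j\int_\T\lambda^{-n'}s_j=-\gamma\sum_j\int_\T G_jR_jF=-\gamma\ip Fg .
\]
On $\T$ we may instead expand \eqref{eq:J} in powers of $1/\tau_j$. This yields
\[
\ip Fg=\sum_{k\ge1}S_k+\sum_{k\ge2}(k-1)S_k',
\]
where
\[
S_k=\frac1\gamma\sum_j\int_\T\lambda^{-n'}\tau_j^{-k}\cL_jF,\qquad S_k'=\sum_j\int_\T\tau_j^{-k}G_jR_jF .
\]
The functions $\lambda^{-n'}\tau_j^{-k}$ and $\tau_j^{-k}G_j$ have spectrum in $[-kN-n',-l_0]$, so Lemma~\ref{lem:int}(b) applies. Since $|w_j'|^2\le Cn|w_j|^2$,
\[
|S_1|^2\le\frac{2c_{N+n'}(N+Cn)\varepsilon^2}{\gamma^2}\sum_j\int_\T|w_j\rho_j|^2\le4\delta\,\frac{c_{N+n'}(N+Cn)}{c_NN}=4\delta+o(1).
\]
Let $b=\max_j\max_\T|\tau_j|^{-1}\asymp n^{(1-\kappa)/2}$. The same lemma gives, with $C$ independent of $k$,
\[
|S_k|\le Ck^{(\kappa+1)/2}b^{k-1},\qquad|S'_k|\le C(kN)^{\kappa/2}n^{-1/2}b^k\le Ck^{\kappa/2}(\log n)^\kappa b^{k-1}.
\]
So the terms with $k\ge2$ add up to $o(1)$, uniformly in $F$. Hence $\norm{P_\cJ g}\le2\sqrt\delta+o(1)$.

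\medskip\noindent\emph{Step 4: restoring $Z_0$ and splitting the double points.}
By Lemma~\ref{lem:int}(a) there is $\theta\in H$ with $R_j\theta=(1-\tau_j)^2$, $R_j'\theta=0$ and $\norm\theta\le n^C$, such that $\theta-1$ vanishes to order at least $N$ at $0$. By \eqref{eq:J}, $\theta\in\cJ$.

The functions $\theta-1$ and $\tilde f_i-f_i$ vanish to order at least $n$ and have norm at most $n^C$. Hence they are $O(e^{-cn})$ on each fixed compact subset of $\B_d$. Since $\theta=0$ on $\Lambda$, for large $n$ the set $\Lambda$ lies in $\{|z|>r\}$ and misses $Z_0$. Also, there are polynomials $p_i$ of bounded degree, with coefficients $O(e^{-cn})$, such that $\tilde f_i-p_i\theta$ vanishes on $Z_0$. As $\norm{p_i\theta}\to0$, the subspace $\cJ_0=\cJ\cap I_{Z_0}$ satisfies
\[
\dist(f_i,\cJ_0)\le2\sqrt\delta+o(1),\qquad\norm{P_{\cJ_0}g}\le2\sqrt\delta+o(1).
\]

Now fix a large $n$, and put $Z(t)=Z_0\cup\Lambda\cup\{z+tu(z):z\in\Lambda\}$ for small $t>0$. The space $I_{Z(t)}^\perp$ is spanned by the vectors $K_z$, $z\in Z_0\cup\Lambda$, and $(K_{z+tu(z)}-K_z)/t$, $z\in\Lambda$. As $t\to0$, these converge in norm to a basis of $\cJ_0^\perp$. Thus $P_{Z(t)}\to P_{\cJ_0}$ in norm, and we take $Z=Z(t)$ with $t$ small.
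\end{proof}

\subsection{From One Functional to General Invariant Subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(f_i)$ and $(g_l)$ be dense sequences in $M$ and $M^\perp$. Fix $m$ and $r<1$. We claim that for each $s\ge0$ there are finite sets $Y_k\subset\{r<|z|<1\}$ with
\begin{equation}\label{eq:claim}
P_{Y_k}f_i\to f_i\quad(i\le m),\qquad P_{Y_k}g_l\to0\quad(l\le s).
\end{equation}
For $s=0$ take $Y_k=\emptyset$. Suppose that \eqref{eq:claim} holds. Since $\norm{f_i\otimes g_{s+1}}=0$,
\[
\delta_k:=\frac1k+\sum_{i\le m}\norm{P_{Y_k}f_i\otimes g_{s+1}}\longrightarrow0 .
\]
Apply Proposition~\ref{prop:step} to $Y_k$, the functions $P_{Y_k}f_i$, the vector $g_{s+1}$, and $\delta_k$. Enlarging $Y_k$ does not increase $\norm{P_{Y_k}g_l}$. So the resulting sets satisfy \eqref{eq:claim} with $s+1$ in place of $s$, and the claim follows.

For each $k$ we can therefore choose $Z_k\subset\{1-1/k<|z|<1\}$ with $\norm{P_{Z_k}f_i-f_i}<1/k$ and $\norm{P_{Z_k}g_i}<1/k$ for all $i\le k$. Then $P_{Z_k}\to P_M$ strongly.
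\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
The function \eqref{eq:det} is the reproducing kernel of $I_Z$ for $Z=\{a_i\}$. Pointwise convergence of these kernels to the kernel of a closed subspace $M$ is equivalent to weak operator convergence $P_{Z_k}\to P_M$. Since the limit is a projection, this is equivalent to strong convergence. Strong limits of invariant subspaces are invariant, and Theorem~\ref{thm:main} gives the converse.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

For a single function the residue relation is unnecessary, and a fixed number of lines suffices. On each line the perturbation is a weighted form of the one in \cite{LLZ}.

\begin{proposition}\label{prop:one}
Let $H$ be as in Theorem~\ref{thm:weak}, and let $Z_0$ be a finite subset of the underlying domain with $0\notin Z_0$. If $f\in I_{Z_0}$, $g\in H$ and $\norm{f\otimes g}<\delta$, then there is a finite set $Z\supset Z_0$ with $0\notin Z$, $\dist(f,I_Z)\le3\sqrt\delta$ and $\norm{P_Zg}\le3\sqrt\delta$.
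\end{proposition}

\begin{proof}
Consider first the ball. We again obtain the bounds $2\sqrt\delta+o(1)$, so we may assume that $f,g$ are polynomials and $f(0)\ne0$. Apply Lemmas~\ref{lem:rep} and~\ref{lem:quad}, with $D$ bounding the degrees of $G,E_1,U$. Choose the $\zeta_j$ so that they span distinct lines that miss $Z_0$. Define $E_{1j}$ and $W_j$ by \eqref{eq:W}. Approximate $1/W_j$ from below by positive trigonometric polynomials and factor them. This gives polynomials $\rho_j$, with no zeros in $\overline\D$, such that
\[
|\rho_j|^{-2}\ge W_j\ \text{ on }\T,\qquad\sum_j\int_\T|\rho_j|^{-2}<2\delta .
\]

All these data stay fixed while $N\to\infty$. Put $\tau_j=\omega\sqrt{c_N}\,\lambda^N/\rho_j$, where $\omega\in\T$ is chosen so that the zeros of each $R_jf+\tau_j$ in $\D$ are simple. Only finitely many $\omega$ are excluded. Let
\[
Z=Z_0\cup\{\lambda\zeta_j:\ \lambda\in\D,\ R_jf(\lambda)+\tau_j(\lambda)=0,\ 1\le j\le\nu\}.
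\]
Lemma~\ref{lem:int}(a) gives $h$, vanishing to order at least $N$, with $R_jh=\tau_j$ and $\norm h^2\le4\delta$. The function $f+h$ vanishes on $Z\setminus Z_0$ and is $o(1)$ on $Z_0$. Correct it on $Z_0$ by a small combination of fixed polynomials that vanish on all the lines. This gives $\dist(f,I_Z)\le2\sqrt\delta+o(1)$.

Let $F\in I_Z$ be a polynomial with $\norm F\le1$. Since $|\tau_j|\asymp\sqrt{c_N}\to\infty$ on $\T$, the function $q_j=R_jF/(R_jf+\tau_j)$ is holomorphic near $\overline\D$. Let $p$ be the Taylor polynomial of degree $D$ of $F/f$ at $0$. Both $F-pf$ and $q_j-R_jp$ vanish to order greater than $D$. Hence
\[
\ip Fg=\ip{pf}g=\sum_j\int_\T E_{1j}q_j=\sum_{k\ge1}\sum_j\int_\T(-R_jf)^{k-1}\tau_j^{-k}E_{1j}R_jF .
\]
By Lemma~\ref{lem:int}(b), the term $k=1$ has squared modulus at most
\[
\frac{2c_{N+D}}{c_N}\sum_j\int_\T|\rho_jE_{1j}|^2\le4\delta+o(1),
\]
and the $k$th term has modulus at most $Ck^{\kappa/2}(C/\sqrt{c_N})^{k-1}$. Thus $\norm{P_Zg}\le2\sqrt\delta+o(1)$.

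For the polydisc, replace both $\Sp$ and the unitary group by $\T^d$ throughout, including in the definition of $\norm{f\otimes g}$, and put $\kappa=d-1$. The proofs of Lemmas~\ref{lem:rep} and~\ref{lem:quad} are unchanged. We need Lemma~\ref{lem:int} only for fixed distinct lines, large $l_0$, and without the maps $R_j'$. In degree $l$, the functional $c_l^{-1/2}F(\zeta_j)$ is represented by the unit vector $e_j=c_l^{-1/2}\sum_{|\beta|=l}\bar\zeta_j^\beta z^\beta$. The number $c_l\ip{e_j}{e_k}$ is the $l$th Taylor coefficient of $\prod_{s=1}^d(1-t\bar\zeta_{j,s}\zeta_{k,s})^{-1}$. For $j\ne k$ the poles of this function have order at most $d-1$, so $\ip{e_j}{e_k}=O(1/l)$. The Gram matrix therefore tends to $I$, and the proof above applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Repeat the proof of Theorem~\ref{thm:main} for $M=[f]$ with the single function $f$, using Proposition~\ref{prop:one}. We obtain finite sets $Z_k$ with $P_{Z_k}f\to f$ and $P_{Z_k}g\to0$ for all $g\perp[f]$. By invariance, $\dist(pf,I_{Z_k})\to0$ for each polynomial $p$. This proves (a).

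For (b), write $M^\perp=\bigcap_i[f_i]^\perp$ with $(f_i)$ dense in $M$. Shimorin's selection lemma \cite[Lemma 1]{Sh00} states that, for subspaces $E_{i,k}$ of a separable Banach space, $\bigcap_i\liminf_kE_{i,k}=\liminf_jE_{i_j,k_j}$ for suitable sequences $(i_j)$ and $(k_j)$. Hence (b) follows from (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $d=2$ and $-1\le\alpha\le0$. In this section $A$ is normalized area on $\D$. Each $\zeta\in\Sp$ determines unitary coordinates
\[
y_1=\ip z\zeta,\qquad y_2=\zeta_1z_2-\zeta_2z_1,
\]
in which the line $\C\zeta$ is $\{y_2=0\}$. For fixed $z\in\Sp$ and $\zeta$ distributed according to $\sigma$, the variables $|y_2|^2$ and $y_1/|y_1|$ are independent and uniformly distributed on $[0,1]$ and $\T$. Since $|z|^{-2}$ is locally integrable, it follows that for $f,g\in H$
\begin{equation}\label{eq:avg}
\int_\Sp\int\frac{|fg|}{|y_2|}\,d\mu_\alpha(z)\,d\sigma(\zeta)=2\int\frac{|fg|}{|z|}\,d\mu_\alpha\le C\norm f\,\norm g .
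\end{equation}
Thus, for almost every $\zeta$, we may define
\[
\Gamma_\zeta(f,g;p)=\int\frac{p(y_1)}{y_2}\,f\bar g\,d\mu_\alpha\qquad(p\in H^\infty(\D)).
\]

\subsection{An Estimate on Most Lines}

The passage from a square function to an outer factor in the next proof follows the factorization of tent spaces in \cite{CV}.

\begin{lemma}\label{lem:cut}
There are $c,C>0$ with the following property. Given $f,g\in H$, for every $\zeta$ outside a set of measure at most $1/4$ there is $\psi\in H^\infty(\D)$ with $\norm\psi_\infty\le1$, $|\psi(0)|\ge c$ and
\[
|\Gamma_\zeta(f,g;\psi p)|\le C\norm f\,\norm g\,\norm p_{L^2(A)}\qquad(p\in H^\infty(\D)).
\]
\end{lemma}

\begin{proof}
We first move $f\bar g\mu_\alpha$ to the sphere. Put $Q(z)=p(y_1)/y_2$. If $\xi\in\Sp\setminus\T\zeta$, then $\lambda Q(\lambda\xi)$ is holomorphic on $\overline\D$. So for $0<r<1$,
\[
Q(r\xi)=\frac1r\int_\T\frac{1-r^2}{|\lambda-r|^2}\,\lambda Q(\lambda\xi).
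\]
Integrating in polar coordinates, we find $\phi\in L^1(\sigma)$, independent of $\zeta$ and $p$, such that $\Gamma_\zeta(f,g;p)=\int Q\phi\,d\sigma$ for almost every $\zeta$, and $\norm\phi_{L^1}\le\int|fg|\,|z|^{-1}d\mu_\alpha$. (For $\alpha=-1$, take $\phi=f\bar g$.) By \eqref{eq:avg} and homogeneity, it suffices to prove the bound $C\norm p_{L^2(A)}$ when $\norm\phi_{L^1}\le1$.

The Bergman reproducing formula gives, for almost every $\zeta$,
\begin{equation}\label{eq:Phi}
\Gamma_\zeta(f,g;p)=\int_\D p\,\Phi_\zeta\,dA,\qquad\Phi_\zeta(w)=\int_\Sp\frac{\phi(z)\,d\sigma(z)}{y_2(1-\bar wy_1)^2}.
\end{equation}
Fubini's theorem applies because $|y_2|^{-1}\log(2/|y_2|)$ is integrable in $\zeta$. Put
\[
\mathcal T=\{w\in\D:|1-w|<2(1-|w|)\},\qquad\mathcal E=L^2\Bigl(\mathcal T,\frac{dA}{1-|w|}\Bigr),\qquad\mathcal S(\zeta)=\norm{\Phi_\zeta}_{\mathcal E}.
\]
The arc $J(w)=\{\lambda\in\T:w\in\lambda\mathcal T\}$ has measure $|J(w)|\asymp1-|w|$. Since $\Phi_{\lambda\zeta}(w)=\bar\lambda\Phi_\zeta(\lambda w)$, every measurable $\chi\ge0$ on $\T$ satisfies
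\begin{equation}\label{eq:tent}
\int_\T\mathcal S(\lambda\zeta)^2\chi(\lambda)\asymp\int_\D|\Phi_\zeta(w)|^2\Bigl(\frac1{|J(w)|}\int_{J(w)}\chi\Bigr)dA(w).
\end{equation}

We claim that
\begin{equation}\label{eq:weak}
\sigma\{\mathcal S>t\}\le C/t\qquad(t>0).
\end{equation}
We apply the Calder\'on--Zygmund theorem for Hilbert space valued kernels \cite[Chapter I, \S\S5--6]{Stein} to the operator $\phi\mapsto(\zeta\mapsto\Phi_\zeta\in\mathcal E)$. The sphere carries the metric $\varrho(z,\zeta)=|1-\ip z\zeta|^{1/2}$, for which $\sigma$ is doubling. It is enough to check $L^2$ boundedness and H\"ormander's condition.

For the first, let $\gamma_l(\zeta)=\int y_1^ly_2^{-1}\phi\,d\sigma$. It depends only on the component $\phi_{1-l}$ of $\phi$ that has degree $1-l$ under the circle action. Since
\[
\int_\Sp\frac{|y_1|^l}{|y_2|}\,d\sigma=\int_0^1(1-x)^{l/2}x^{-1/2}\,dx\le\frac C{\sqrt{l+1}},
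\]
Schur's test and \eqref{eq:tent} with $\chi=1$ give
\[
\int\mathcal S^2d\sigma\le C\sum_{l\ge0}(l+1)\norm{\gamma_l}^2_{L^2(\sigma)}\le C\sum_{l\ge0}\norm{\phi_{1-l}}^2_{L^2(\sigma)}\le C\norm\phi^2_{L^2(\sigma)}.
\]

For the second, let $\varrho(z,z')=r$ and $R\le\varrho(z,\zeta)\le2R$, where $R/r$ exceeds a large constant. Let $y'$ be the coordinates of $z'$. Then $|y_2-y_2'|\le Cr$, and
\[
|y_1-y_1'|\le|\ip{z-z'}{\zeta-z}|+|\ip{z-z'}z|\le CrR .
\]
For $w\in\mathcal T$ and $|y|\le1$ we have $|1-\bar wy|\ge c\,(1-|w|+|1-y|)$. So when $|1-y|\asymp R^2$, the function $(1-\bar wy)^{-2}$ has $\mathcal E$-norm $O(R^{-3})$, and its $y$-derivative has $\mathcal E$-norm $O(R^{-5})$. The kernels at $z$ and $z'$ therefore differ in $\mathcal E$ by at most
\[
\frac C{R^3}\Bigl|\frac1{y_2}-\frac1{y_2'}\Bigr|+\frac{Cr}{R^4|y_2|}\le\frac{Cr^{1/2}}{R^3}\bigl(|y_2|^{-3/2}+|y_2'|^{-3/2}\bigr)+\frac{Cr}{R^4|y_2|}.
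\]
On this shell of points $\zeta$ we have $|y_2|,|y_2'|\le CR$, and the part where $|y_2|\le t$ or $|y_2'|\le t$ has measure at most $CR^2t^2$. Hence the integral of the last expression over the shell is $O((r/R)^{1/2})$. Summing over dyadic $R$ gives H\"ormander's condition, and \eqref{eq:weak} follows.

By \eqref{eq:weak}, $\int\log(1+\mathcal S^2)\,d\sigma\le C$. So $\int_\T\log(1+\mathcal S(\lambda\zeta)^2)\le4C$ outside a set of $\zeta$ of measure at most $1/4$. For such $\zeta$, put $\chi(\lambda)=(1+\mathcal S(\lambda\zeta)^2)^{-1}$. Fix an absolute constant $L$ such that the Poisson kernel of each $w\in\D$ is at least $1/(2L|J(w)|)$ on $J(w)$. Let $\psi$ be the outer function with boundary modulus $\chi^L$. Then $\norm\psi_\infty\le1$ and $|\psi(0)|\ge c$. By Jensen's inequality,
\[
|\psi(w)|^2\le\exp\Bigl(\frac1{|J(w)|}\int_{J(w)}\log\chi\Bigr)\le\frac1{|J(w)|}\int_{J(w)}\chi .
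\]
Now \eqref{eq:tent} gives $\int|\psi\Phi_\zeta|^2dA\le C$. The lemma follows from \eqref{eq:Phi} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The functions in $H$ that depend only on $z_1$ form the space $A^2_{\alpha+1}(\D)$, and $F\mapsto F(\cdot,0)$ is the orthogonal projection onto it. By \cite{ABFP,HRS}, this space has an invariant subspace $\mathcal N$ of index at least two. After dividing by a power of $z_1$, we may assume that some $f_0\in\mathcal N$ has $f_0(0)=1$. The functions in $\mathcal N$ that vanish at $0$ then have codimension one in $\mathcal N$, so they do not all lie in $z_1\mathcal N$. Thus there is $h\in A^2_{\alpha+1}(\D)\setminus\mathcal N$ with $z_1h\in\mathcal N$. Set
\[
M=\{F\in H:F(\cdot,0)\in\mathcal N\},\qquad f_1=z_1h(z_1),\qquad f_2=z_2 .
\]
Then $f_0,f_1,f_2\in M$. Choose $g\in M^\perp$ with $\ip hg=1$.

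Suppose that $P_{M_k}\to P_M$ strongly, where the $M_k$ are invariant and have finite codimension. Choose polynomials $f_{i,k}\in M_k$ with $f_{i,k}\to f_i$, and vectors $g_k\perp M_k$ with $g_k\to g$. We may assume that $f_{0,k}(0)\ne0$. Subtracting small multiples of $f_{0,k}$, we may also assume that $f_{1,k}(0)=f_{2,k}(0)=0$.

For $\zeta\in\Sp$ with $\zeta_2\ne0$, and $i=1,2$, put
\[
a_i(\lambda)=\frac{f_i(\lambda\zeta)}\lambda,\qquad\Delta=\frac{a_1(y_1)f_2-a_2(y_1)f_1}{y_2}.
\]
Define $a_{i,k}$ and $\Delta_k$ in the same way from $f_{i,k}$.

Write $f_{i,k}=y_1a_{i,k}(y_1)+y_2b_{i,k}$ with polynomials $b_{i,k}$. Then $\Delta_k=a_{1,k}b_{2,k}-a_{2,k}b_{1,k}$ is a polynomial. By Cramer's rule, $y_1\Delta_k$ and $y_2\Delta_k$ lie in the ideal generated by $f_{1,k}$ and $f_{2,k}$. Since $f_{0,k}\Delta_k\in M_k$ and $f_{0,k}(0)\ne0$, it follows that $\Delta_k\in M_k$. Approximating $\psi$ by its Fej\'er means, we obtain
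\begin{equation}\label{eq:zero}
\ip{\psi(y_1)\Delta_k}{g_k}=0\qquad(\psi\in H^\infty(\D)).
\end{equation}

On the other hand, $a_1(\lambda)=\zeta_1h(\zeta_1\lambda)$ and $a_2=\zeta_2$ are holomorphic near $\overline\D$, because $|\zeta_1|<1$. The numerator of $\Delta$ belongs to $H$, is holomorphic near the disc $\overline\D\zeta$, and vanishes on $\{y_2=0\}$. Hence $\Delta\in H$. Moreover $\Delta(z_1,0)=h(z_1)$, so $\psi(y_1)\Delta-\psi(0)h\in M$. Thus
\begin{equation}\label{eq:one}
\ip{\psi(y_1)\Delta}{g}=\psi(0)\qquad(\psi\in H^\infty(\D)).
\end{equation}

Subtract \eqref{eq:zero} from \eqref{eq:one}. For almost every $\zeta$, and all $\psi$ with $\norm\psi_\infty\le1$, we get
\begin{equation}\label{eq:diff}
|\psi(0)|\le\epsilon_k(\zeta)+\bigl|\Gamma_\zeta\bigl(f_{2,k},g_k;\psi(a_1-a_{1,k})\bigr)\bigr|+\bigl|\Gamma_\zeta\bigl(f_{1,k},g_k;\psi(a_2-a_{2,k})\bigr)\bigr|,
\end{equation}
where
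\[
\epsilon_k(\zeta)=\bigl(\norm{a_1}_\infty+\norm{a_2}_\infty\bigr)\sum_{i=1}^2\int\frac{|f_i\bar g-f_{i,k}\bar g_k|}{|y_2|}\,d\mu_\alpha .
\]
By \eqref{eq:avg}, $\epsilon_k\to0$ in measure. Next, let $F=\sum_{l\ge1}F_l\in H$ be a homogeneous expansion. Since $\kappa\le2$,
\[
\int_\Sp\int_\D\Bigl|\frac{F(\lambda\zeta)}\lambda\Bigr|^2dA\,d\sigma=\sum_{l\ge1}\frac{c_l}{l(l+1)}\norm{F_l}^2\le C\norm F^2 .
\]
Therefore $\norm{a_i-a_{i,k}}_{L^2(A)}\to0$ in measure as well.

Apply Lemma~\ref{lem:cut} to the pairs $(f_{1,k},g_k)$ and $(f_{2,k},g_k)$, and let $\psi$ be the product of the two resulting functions. For each $k$, on a set of $\zeta$ of measure at least $1/2$, \eqref{eq:diff} gives
\[
c^2\le\epsilon_k(\zeta)+C\norm{a_1-a_{1,k}}_{L^2(A)}+C\norm{a_2-a_{2,k}}_{L^2(A)} .
\]
The right side tends to zero in measure, a contradiction.
\end{proof}

The space $H^2(\B_3)$ has $\kappa=2$. The estimate \eqref{eq:cost} just fails there, while the proof of Lemma~\ref{lem:cut} uses outer functions of one variable.

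\medskip
\noindent\textbf{Question.} Does $H^2(\B_3)$ have an invariant subspace that does not admit strong approximate spectral synthesis?

\begin{thebibliography}{99}
\bibitem{AC} P. R. Ahern and D. N. Clark, Invariant subspaces and analytic continuation in several variables, \emph{J. Math. Mech.} 19 (1970), 963--969.
\bibitem{ABFP} C. Apostol, H. Bercovici, C. Foias and C. Pearcy, Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra, I, \emph{J. Funct. Anal.} 63 (1985), 369--404.
\bibitem{Brown} S. W. Brown, Some invariant subspaces for subnormal operators, \emph{Integral Equations Operator Theory} 1 (1978), 310--333.
\bibitem{CFG} B. Chen, X. Fang and F. Guo, The Brown--Shields conjecture: two approximation theorems and a counterexample, arXiv:2611.16997.
\bibitem{CV} W. S. Cohn and I. E. Verbitsky, Factorization of tent spaces and Hankel operators, \emph{J. Funct. Anal.} 175 (2000), 308--329.
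\bibitem{Don} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, \emph{J. Differential Geom.} 44 (1996), 666--705.
\bibitem{DSS} R. G. Douglas, H. S. Shapiro and A. L. Shields, Cyclic vectors and invariant subspaces for the backward shift operator, \emph{Ann. Inst. Fourier} 20 (1970), 37--76.
\bibitem{Fin} S. Finski, Semiclassical Ohsawa--Takegoshi extension theorem and asymptotics of the orthogonal Bergman kernel, \emph{J. Differential Geom.} 128 (2024).
\bibitem{Hart} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem{HRS} H. Hedenmalm, S. Richter and K. Seip, Interpolating sequences and invariant subspaces of given index in the Bergman spaces, \emph{J. Reine Angew. Math.} 477 (1996), 13--30.
\bibitem{HX} H. Hedenmalm and S.-Y. Xie, Uniform Green packing and quantitative transversality on compact Riemann surfaces, arXiv:2610.14990.
\bibitem{LLZ} Z. Lin, Y. Lu and C. Zu, Weak approximate spectral synthesis in radial weighted Bergman spaces and hyponormal weighted shifts, arXiv:2611.39403; later retitled \emph{Weak and strong approximate spectral synthesis in radial weighted Bergman spaces}.
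\bibitem{Nik} N. K. Nikol'skii, Two problems on spectral synthesis, \emph{Zap. Nauchn. Sem. LOMI} 81 (1978).
\bibitem{SD} R. Sena-Dias, Estimated transversality and rational maps, arXiv:math/0511716.
\bibitem{Sh00} S. M. Shimorin, Approximate spectral synthesis in the Bergman space, \emph{Duke Math. J.} 101 (2000), 1--39.
\bibitem{Sh03} S. Shimorin, On Beurling-type theorems in weighted $l^2$ and Bergman spaces, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1777--1787.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
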